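# A short proof that recognizing penny graphs is ∃ℝ-hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lubiw and Schaefer proved that it is ∃ℝ-hard to distinguish penny graphs with a prescribed embedding from graphs that have no unit-distance drawing at all. We give a short, self-contained proof. We first rewrite the input as linear equations in unit complex numbers. We then encode the whole system by one grid of rhombi attached to one rigid comb. The only gadget inside the grid consists of two pennies.

## 1. Introduction

Identify the plane with ℂ. A *unit drawing* of a graph is an injective map from its vertices to ℂ under which every edge has length 1. Graphs that have one are *weak unit-distance graphs*. A *penny drawing* is a unit drawing in which non-adjacent vertices are at distance greater than 1. Graphs that have one are *penny graphs*, the contact graphs of equal disks. A penny drawing has no crossings, and the edges at a vertex are at least 60° apart. Their cyclic orders form a *combinatorial plane embedding*.

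An *ETR-INV formula* asserts that a list of constraints of the forms $x+y=z$ and $xy=1$ has a solution with all variables in $[\frac12,2]$. Deciding such formulas is ∃ℝ-complete [2].

**Theorem 1** (Lubiw and Schaefer [9, Theorem 1]). *There is a polynomial-time algorithm that, given an ETR-INV formula φ, constructs a graph $G$ and a combinatorial plane embedding $D$ of $G$ such that:*

- *if φ is true, then $G$ has a penny drawing realizing $D$;*
- *if φ is false, then $G$ has no unit drawing.*

Hence every class lying between the penny graphs and the weak unit-distance graphs is ∃ℝ-hard to recognize, with or without a prescribed embedding. This covers penny graphs, matchstick graphs, and weak, strict and non-crossing strict unit-distance graphs. These five classes are defined by polynomial conditions on the coordinates, so their recognition problems are ∃ℝ-complete.

**Previous work.** Breu and Kirkpatrick [5] proved that penny graph recognition is NP-hard. Schaefer [11] proved ∃ℝ-completeness for unit-distance graphs, and Abel et al. [1] proved it for matchstick graphs.

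The only proof of Theorem 1 that I know of is the one in [9]. It builds a linkage with angle constraints from Hart's A-frame and from flex, range, turn, crossover, addition and inversion gadgets. It then sorts the joints into eleven types and simulates them by four penny gadgets, whose ranges of motion are checked with figures.

**What is new.** The contribution is a simpler proof of Theorem 1. All arithmetic is done by a few identities before any graph is drawn (Section 2), so the graph has to express only one kind of equation. Values travel along the rows and columns of a grid, where they cross without any gadget. The equations themselves keep every value close to 1. As a result, a single perturbation estimate replaces the analysis of moving joints, and reflected drawings do no harm.

The proof uses no outside result and does not rely on figures. A formula with $n$ variables and constraints gives a graph with $O(n^2)$ vertices. The implied constant is very large, and I have not tried to reduce it.

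**Borrowed ideas.** Writing an equation as a chain of bars, and copying directions by parallelograms, go back to Kempe [8]. The row-and-column view of a grid is that of Bolker and Crapo [4]. Keeping motions and variables small is used in [1, 3]. Equations (3) below describe the Peaucellier inversor (see [7]), and deriving squaring from inversion is a standard trick [6, 2]. The two-penny gadget uses the angle of the Moser spindle [10]. Rows and small grids of pennies braced by triangles appear in [9].

## 2. Linear equations in unit complex numbers

A *unit unknown* ranges over the complex numbers of modulus 1. Consider an equation
$$c_1z_1+\dots+c_\ell z_\ell=r$$
in unit unknowns, not necessarily distinct, with rational $r$ and positive rational $c_j$. Its *slack* is $\sum_j c_j-r$. The equation is *taut* if its slack is at most $10^{-7}\min_j c_j$.

If unit numbers $z_1,\dots,z_\ell$ satisfy the equation, then the slack equals $\sum_j c_j(1-\operatorname{Re}z_j)=\frac12\sum_j c_j|z_j-1|^2$. So for a taut equation,
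$$|z_j-1|<10^{-3}\quad\text{for all } j. \tag{1}$$

**Proposition 2.** *From an ETR-INV formula φ with $n$ variables and constraints, one can compute in polynomial time a system of $O(n)$ taut equations that is solvable if and only if φ is true. Up to the names of the unknowns, the equations come from a fixed finite list.*

*Proof.* Put
$$\delta=10^{-9},\qquad \mu=1+\delta,\qquad \rho=3-8\delta,\qquad \varepsilon=\delta^2/10.$$
The number $4-\rho-3/\rho=8\delta(1-1/\rho)$ lies between $4\delta$ and $8\delta$. Hence
$$\mu\,(\rho+3/\rho)<4. \tag{2}$$

**Free unknowns.** To create a *free unknown* $p$, take four new unit unknowns and impose the taut equation $\frac\mu2(z_1+z_2+z_3+z_4)=2$. We then use the abbreviations
$$p=\tfrac\mu2(z_1+z_2)-1,\qquad -p=\tfrac\mu2(z_3+z_4)-1 .$$
Every solution has $|1\pm p|\le\mu$. Conversely, $p$ can take any complex value with $|p|\le\delta$, since every number of modulus at most 2 is a sum of two unit numbers.

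We may now use any rational equation $\sum c_jz_j+\sum d_kp_k=r$ in unit unknowns $z_j$ and free unknowns $p_k$ that satisfies
$$c_j\ge1,\qquad |d_k|\ge1,\qquad \sum|d_k|\le4,\qquad \sum c_j-r\le8\delta .$$
Indeed, substitute the abbreviation for $p_k$ or for $-p_k$, according to the sign of $d_k$. The resulting equation has coefficients at least $\frac12$ and slack at most $8\delta+4\delta$, so it is taut.

All equations below have this form once the unknowns are moved to the left. Repeated unknowns are kept as separate terms. Each use of a construction gets new auxiliary unknowns.

**Inversion.** For free unknowns $p,q$, let $\mathrm{Inv}(p,q)$ denote the following equations, where $a,b,a',b'$ are unit unknowns:
$$
\begin{aligned}
2a+b&=\rho(1+p),\\
2a'+b'&=\rho(1+p),\\
2a+2a'&=\rho(1+p)+\tfrac3\rho(1+q).
\end{aligned}\tag{3}
$$
We claim that they force
$$1+q=\frac1{1+\bar p}, \tag{4}$$
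and that every value of $p$ with $|p|\le\delta/2$ extends to a solution.

Put $w=\rho(1+p)$. Suppose the first two equations hold and $a\ne a'$. Then $w\neq0$, and $|w-2a|=|w-2a'|=1$. So the distinct numbers $2a\bar w$ and $2a'\bar w$ both have real part $(|w|^2+3)/2$. Having equal modulus, they are conjugate. Their sum is therefore $|w|^2+3$, which gives
$$2a+2a'=w+3/\bar w .$$
In this situation the third equation is equivalent to (4).

Every solution of (3) does have $a\ne a'$, because the third equation and (2) give $|2a+2a'|<4$. Conversely, let $|p|\le\delta/2$. Then $1<|w|<3$, so there are two distinct unit numbers $a,a'$ with $|w-2a|=|w-2a'|=1$. The number $q$ defined by (4) has $|q|\le\delta$. This proves the claim.

**Squaring.** We write "$s=p^2$" for the equations
$$\mathrm{Inv}(p,q_1),\qquad \mathrm{Inv}(-p,q_2),\qquad \mathrm{Inv}(-s,q_3),\qquad q_1+q_2=2q_3 .$$
They force $s=p^2$, because $\frac1{1+\bar p}+\frac1{1-\bar p}=\frac2{1-\bar p^2}$.

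**Imaginary numbers.** We write "$\operatorname{Re}p=0$" for $\mathrm{Inv}(p,q)$ together with $z=1+2q$, where $z$ is a unit unknown. These equations force $\operatorname{Re}p=0$, because $1+2q=(1-\bar p)/(1+\bar p)$ has modulus 1 exactly in that case.

By the claim, each of the last two constructions is solvable whenever its relation holds and $|p|\le\delta/2$.

**The formula.** For every variable $x$ of φ create a free unknown $X$, meant to equal $\varepsilon x$. Impose the following, where $p,p',s,s'$ are new free unknowns each time.

- For each variable $x$:
$$\operatorname{Re}p=0,\quad \operatorname{Re}p'=0,\quad s=p^2,\quad s'=p'^2,\quad X+s=\varepsilon/2,\quad X-s'=2\varepsilon.$$
- For each constraint $x+y=z$: the equation $X+Y=Z$.
- For each constraint $xy=1$:
$$p=X+Y,\quad p'=X-Y,\quad s=p^2,\quad s'=p'^2,\quad s-s'=4\varepsilon^2.$$

The first group forces $X$ to be real and to lie in $[\varepsilon/2,2\varepsilon]$. The third forces $XY=\varepsilon^2$. So a solution of the system gives the solution $x=X/\varepsilon$ of φ.

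Conversely, given a solution of φ, put $X=\varepsilon x$. The required values of $p$ and $p'$ have modulus at most $\sqrt{3\varepsilon/2}<\delta/2$, so the system is solvable. ∎

## 3. The graph

Take the system from Proposition 2. Multiply all equations by one fixed integer so that the right-hand sides $r_1,\dots,r_m$ are positive integers and the coefficients are integers of size at least 6. This preserves tautness.

**The grid.** Start with the grid graph on $\{0,\dots,W\}\times\{0,\dots,H\}$. Its $W$ columns and $H$ rows of cells are allotted as follows.

- The columns are divided into consecutive *blocks*. Each term $cz$ of each equation has a block of $c$ columns. There are $m+1$ further blocks of 3 columns, called *anchors*. From left to right we place anchor 0, the terms of equation 1, anchor 1, the terms of equation 2, and so on, ending with anchor $m$.
- The rows are divided into consecutive *bands*, one for each unknown. An unknown that occurs in $\ell$ terms has a band of $3\ell+2$ rows. Apart from the first and last row, these rows are split into $\ell$ consecutive triples, one for each of those terms.

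**Holes.** For each term, take the $3\times3$ square of cells where columns 2, 3, 4 of its block meet its triple of rows. Delete the four interior vertices of this square to make a *hole*. Distinct holes use disjoint columns and disjoint rows. The last two columns of a block contain no hole.

**Caps.** To *cap an edge* is to add a new vertex, called a *cap*, adjacent to both its ends. To *cap a path* is to cap each of its edges and join consecutive caps. We add the following caps.

1. In each block, cap the path formed by all bottom boundary edges except the last. Also cap the path formed by the last two top boundary edges.
2. In each band, cap the path formed by all left boundary edges except the last.
3. In each hole, cap the middle edge of the bottom side and the middle edge of the left side, and join these two caps.

Call the resulting graph $G_0$. The second bottom vertex of anchor $k$ is *pin* $k$.

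**The comb.** Put $t_0=1$ and $t_k=t_{k-1}+r_k+3$. Consider the points $x$ of the triangular lattice $\mathbb Z+\mathbb Ze^{i\pi/3}$ with $-\sqrt3\,W\le\operatorname{Im}x\le0$. Among these points:

- *tooth* $k$, for $0\le k\le m$, consists of those with $|\operatorname{Re}x-t_k|\le1$;
- the *spine* consists of those in the two lowest rows with $0\le\operatorname{Re}x\le t_m+1$.

The *comb* $T$ is the graph on the teeth and the spine in which points at distance 1 are adjacent. The rows of a tooth have alternately three and two points, and distinct teeth are at distance at least 2.

Finally, form $G$ by gluing $T$ to $G_0$. Identify the top row $t_k-1,t_k,t_k+1$ of tooth $k$ with the first three bottom vertices of anchor $k$. Identify the next row of the tooth with the two bottom caps of that anchor.

The following sketch is for orientation only. It shows grid vertices (`o`), a pin (`@`), boundary caps (`*`), the two caps of a hole (`A`, `B`), and part of a tooth (`+`).

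```
          *   *                   *   *
    o   o   o   o   o   o   o   o   o   o

    o   o   o   o   o   o   o   o   o   o
  *
    o   o   o   o   o           o   o   o
  *                   B
    o   o   o   o   o           o   o   o
  *                       A
    o   o   o   o   o   o   o   o   o   o
  *
    o   @   o   o   o   o   o   o   o   o
      *   *       *   *   *   *   *
    +   +   +
      +   +
    |--anchor---|----block of a term----|
```

We will use the angle
$$\alpha=\arccos\tfrac56\approx33.56^\circ .$$
Two points at distance $\sqrt3$ from a point $o$ are at distance 1 from each other exactly when they subtend the angle α at $o$.

## 4. A unit drawing gives a solution

**Proposition 3.** *If $G$ has a unit drawing, then the system is solvable.*

*Proof.* In a unit drawing every 4-cycle $abcd$ is a rhombus, that is, $a+c=b+d$. This is because $b$ and $d$ are the two intersection points of the unit circles about $a\ne c$.

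Direct the grid edges by increasing index, and regard each as a vector in the drawing. The rhombus rule has two consequences.

- Opposite edges of a cell outside the holes are equal.
- Consecutive edges of a capped path are equal, since both equal the vector between their caps.

In a block, all bottom edges but the last are therefore equal. The last two are also equal, since they equal the last two top edges. So all bottom edges of a block equal one unit vector $u$. Likewise, all capped edges of a band equal one unit vector $v$.

*The comb enforces the equations.* Every vertex of $T$ lies in a triangle. Any two triangles of $T$ are linked by a sequence of triangles in which consecutive ones share an edge. By the rhombus rule, the position of one triangle thus determines all of $T$. After an isometry we may assume that $T$ is in its lattice position. Then every anchor has $u=1$, and pin $k$ is at $t_k$.

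Walk along the bottom boundary from pin $k-1$ to pin $k$. The walk passes three anchor edges and the blocks of the terms $c_jz_j$ of equation $k$. If these blocks have vectors $u_j$, then
$$\sum_j c_ju_j=t_k-t_{k-1}-3=r_k .$$
In particular, by (1), the vector of every block is within $10^{-3}$ of 1.

*The holes enforce consistency.* It remains to show that terms with the same unknown have the same vector. Consider a hole with lower left corner $o$, block vector $u$ and band vector $v$. No other hole shares its columns or its rows. So its bottom edges equal $u$ and its left edges equal $v$. Its two caps are then at
$$o+\sqrt3\,e^{\pm i\pi/6}u\qquad\text{and}\qquad o+\sqrt3\,e^{\pm i\pi/6}v,$$
with independent signs. They are adjacent, so $\arg(v/u)$ is one of the six angles
$$\pm(60^\circ-\alpha),\qquad \pm\alpha,\qquad \pm(60^\circ+\alpha).$$
Any two of these differ by more than 7°.

Two terms with the same unknown share $v$, and their vectors $u,u'$ differ in direction by less than 1°. Hence $v/u=v/u'$, and $u=u'$. ∎

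## 5. A solution gives a penny drawing

Put $\theta=60^\circ+\alpha\approx93.56^\circ$, $\zeta=e^{i\theta}$ and $h=\sqrt3/2$. We have $|\cos\theta|<0.07$ and $\sin\theta>0.99$.

Assign to each unknown $z$ a unit number within $10^{-3}$ of 1, and draw $G_0$ as follows.

- The vertex $(0,0)$ is at 0.
- Each horizontal edge is the vector $z$ in the block of a term $cz$, and the vector 1 in an anchor.
- Each vertical edge in the band of $z$ is the vector $\zeta z$.
- Each cap forms an equilateral triangle with its edge. Boundary caps point out of the grid, and hole caps point into their hole.

All edges have length 1. This is clear except for the edge joining the two caps of a hole. The block and the band of a hole belong to the same unknown $z$. So its caps are at $o+\sqrt3e^{i\pi/6}z$ and $o+\sqrt3e^{-i\pi/6}\zeta z$, and they subtend the angle $\theta-60^\circ=\alpha$ at $o$, as required.

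Let $P$ be the drawing obtained by assigning 1 to every unknown. It puts the vertex $(j,k)$ at $j+k\zeta$.

**Lemma 4.** *In $P$, distinct non-adjacent vertices of $G_0$ are at distance greater than $1.2$.*

*Proof.* For two grid vertices this follows from
$$|j+k\zeta|^2\ge0.93\,(j^2+k^2). \tag{5}$$

Now let $x$ be a cap, and let $L$ be the line through its edge. Grid vertices on $L$ that are not adjacent to $x$ are at distance at least $\sqrt3$ from $x$. Say that a point is *behind* $L$ if it lies on the side opposite to $x$, at distance more than $0.4$ from $L$. Such a point is at distance more than $h+0.4>1.2$ from $x$.

Suppose $x$ is a boundary cap. The other caps on its side of the grid are at integer distances from $x$. The distance is 1 only for adjacent caps, because capped paths are separated by uncapped edges. All remaining vertices off $L$ are behind $L$: grid vertices and hole caps by at least $\sin\theta$, and caps on the other sides of the grid by at least $\sin(\theta+60^\circ)>0.44$.

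Suppose $x$ is a hole cap. Its distances to the lines through the other three sides of its hole are
$$\sqrt3\sin(\theta-30^\circ)\approx1.55,\qquad 3\sin\theta-\sqrt3\sin(\theta-30^\circ)\approx1.44,\qquad 3\sin\theta-h\approx2.13 .$$
Every grid vertex off $L$, and every cap of another hole, is either behind $L$ or on or beyond one of these three lines. ∎

**The embedding $D$.** Give each edge of $G_0$ its direction in $P$, and each edge of $T$ its direction in the triangular lattice. These *reference directions* agree on shared edges and come from a fixed finite set. Let $D$ order the edges around each vertex by reference direction.

To see that $D$ is a plane embedding, draw $G_0$ by $P$, which is a penny drawing by Lemma 4. Translate each tooth horizontally to its anchor, stretching the spine between the teeth. The drawing of $G_0$ lies in the half-plane $\operatorname{Im}x\ge-h$, and the interiors of all other edges lie strictly below it. This gives a plane drawing of $G$ with embedding $D$.

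**Proposition 5.** *If the system is solvable, then $G$ has a penny drawing realizing $D$.*

*Proof.* By (1), a solution is an assignment of the kind considered above. Let $Q$ be the corresponding drawing of $G_0$. In $Q$ the anchors are horizontal, and the equations put pin $k$ at $t_k$. So $Q$ agrees with the lattice position of $T$ on the glued vertices. Together they draw $G$ with all edges of length 1.

It remains to check the embedding and the distances between non-adjacent vertices. Two non-adjacent vertices of $T$ are at distance greater than 1 by the definition of $T$.

*Two vertices of $G_0$.* Extend $P$ and $Q$ to the deleted grid vertices by the same rules. The difference $Q-P$ changes by at most $10^{-3}$ along a grid edge, and by at most $10^{-3}$ between a cap and an end of its edge.

Let $x\ne y$ be vertices of $G_0$, at distance $d\ge1$ in $P$. Each is at most one such step from a grid vertex. By (5), these two grid vertices are at most $2(d+2)$ steps apart in the full grid. So $x$ and $y$ are at most $2d+6\le8d$ steps apart, and
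$$\bigl|(Q(x)-Q(y))-(P(x)-P(y))\bigr|<d/100 .$$
Thus passing from $P$ to $Q$ changes every distance by less than 1% and every direction by less than 1°. By Lemma 4, non-adjacent vertices stay at distance greater than 1.

*A vertex $x$ outside $T$ and a vertex $y$ outside $G_0$.* Suppose first that $y$ is in the spine, so $\operatorname{Im}y\le h-\sqrt3\,W$. Vertical grid edges point upwards, so $\operatorname{Im}Q(x)\ge-W-1$. Since $W\ge6$, the distance exceeds 1.

Otherwise $y$ lies in some tooth $k$, at depth at least $\sqrt3$. Seen from pin $k$, it is within 30° of straight down. In $P$, the only vertices below the real axis are the bottom caps, at depth $h$. Those outside anchor $k$ are at horizontal distance at least $2.5$ from pin $k$, because the last bottom edge of every block is uncapped.

Since $\arctan(2.5/h)>70^\circ$, the direction from pin $k$ to $x$ is more than 70° from straight down in $P$, and hence more than 69° in $Q$. So $x$ and $y$ subtend more than 39° at the pin. Their distance is therefore at least $\sqrt3\sin39^\circ>1$.

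We have shown that the drawing is a penny drawing. Each edge is within 1° of its reference direction, and the edges at a vertex are at least 60° apart. So the cyclic orders are those of $D$. ∎

**Proof of Theorem 1.** The system has $O(n)$ equations from a fixed finite list, so $W$, $H$ and $t_m$ are $O(n)$. Hence $G$ has $O(n^2)$ vertices, and $G$ and $D$ can be computed in polynomial time. If φ is true, Propositions 2 and 5 give a penny drawing realizing $D$. If φ is false, Propositions 2 and 3 show that $G$ has no unit drawing. ∎
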